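\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sha}{\mathrm{III}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Embeddings of algebras with involution]{The local-global principle for embeddings of arbitrary algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\tau)$ be a central simple algebra with involution over a global field. Prasad and Rapinchuk proved local-global principles for embedding a maximal subfield with a nontrivial involution into $(A,\tau)$. Bayer-Fluckiger, Lee and Parimala determined the obstruction for all \'etale algebras that correspond to maximal tori. We determine the obstruction for every separable algebra with involution, with no assumption of commutativity or maximality, and we reduce the case of an arbitrary algebra to this one in characteristic $\neq2$. For simple algebras we obtain a direct generalization of the theorem of Prasad and Rapinchuk. As an application, we characterize the transfers of quadratic forms of any given rank from a given extension, including ranks one and two. An example of degree eight over $\Q$ exhibits an obstruction that does not occur for maximal tori.
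\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

Let $L$ be a global field, $A$ a central simple $L$-algebra of degree $n\geqslant2$, and $\tau$ an involution on $A$ with fixed field $K$ in $L$. If $L=K$, we assume that $\mathrm{char}\,K\neq2$. A subscript $v$ indicates extension of scalars from $K$ to the completion $K_v$. Let $B$ be an $L$-algebra with an involution $\sigma$ that agrees with $\tau$ on $L$; we allow $\sigma=\id$. We ask when the existence of $L_v$-embeddings $(B_v,\sigma)\hookrightarrow(A_v,\tau)$ for all $v$ forces the existence of an $L$-embedding $(B,\sigma)\hookrightarrow(A,\tau)$.

Suppose that $B$ is a field of degree $n$ over $L$ and $\sigma\neq\id$. Prasad and Rapinchuk \cite[Theorems A and 5.1]{PR} proved that the implication holds unless $\tau$ is orthogonal, $A$ is not split and $4\mid n$. They also showed that it can fail in that case. For commutative \'etale algebras $B$ that correspond to maximal tori of the unitary group, Lee \cite{Lee} proved that the Brauer--Manin obstruction is the only one, and Bayer-Fluckiger, Lee and Parimala \cite{BLP,BLP2} computed it. Our aim is to solve the problem for all $B$.

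When $B$ is small, its local factors can be embedded with unequal multiplicities, and the local-global principle may then fail even without involutions \cite{SYY}. We therefore call an embedding $B_v\hookrightarrow A_v$ \emph{balanced} if it makes $A_v$ a free module over the center of $B_v$. The localizations of a global embedding of a simple algebra are balanced. So is every local embedding of a separable field extension of degree $n$.

For an \'etale $K$-algebra $F\neq0$, let $\Gamma$ be the image of the absolute Galois group of $K$ in the group of permutations of $\Omega_F=\mathrm{Hom}_K(F,K_s)$. Let $M_F^*$ be the quotient of $\F_2[\Omega_F]$ by the sum of the basis vectors, and set
$$
\Sha(F)=\ker\Big(H^1(\Gamma,M_F^*)\longrightarrow\prod_{\gamma\in\Gamma}H^1(\langle\gamma\rangle,M_F^*)\Big).
$$
We write $\Sigma(F)$ for the finite set of places of $K$ whose decomposition groups in $\Gamma$ are not cyclic.

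\medskip
\noindent{\bf Theorem A.} {\it Let $B$ be a simple $L$-algebra of degree $b$ over its center $E$, with $E/L$ separable, and let $\sigma$ be an involution of $B$ with $\sigma|L=\tau|L$. Assume that there is a balanced embedding $(B_v,\sigma)\hookrightarrow(A_v,\tau)$ for every $v$. Then $(B,\sigma)$ embeds into $(A,\tau)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\tau$ is unitary or symplectic;
\item[(ii)] $\tau$ is orthogonal, $A=M_n(K)$, and either $\sigma|E\neq\id$ or $b$ is even;
\item[(iii)] $\tau$ is orthogonal, $\sigma|E\neq\id$, and $4\nmid n$;
\item[(iv)] $\tau$ is orthogonal, $\sigma|E=\id$, $b$ is odd, and $\Sha(E)=0$.
\end{enumerate}
The group $\Sha(E)$ vanishes if $E/K$ has odd degree, is cyclic, or is multiquadratic, or if $\Gamma$ is the full symmetric group of $\Omega_E$.}
\medskip

For $B=E$ of degree $n$ and $\sigma\ne\id$, assertions (i)--(iii) are the results of \cite{PR} recalled above. The commutative case of (ii) is essentially Bayer-Fluckiger's Hasse principle for isometries with irreducible minimal polynomial \cite{BF}.

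We deduce Theorem A from a criterion that has no exceptional cases. Let $B$ be any separable $L$-algebra. Its $L$-embeddings into $A$ fall into finitely many conjugacy classes, which we treat one at a time. Thus we regard $B$ as a subalgebra of $A$, and consider the $K$-variety
$$
X=\{h\in A^\times\mid \tau(hxh^{-1})=h\sigma(x)h^{-1}\ \text{ for all }x\in B\}.
$$
Assume that $X$ has a point over some completion. Then there is a $\tau$-symmetric $g\in A^\times$ such that the involution $\theta(x)=g^{-1}\tau(x)g$ extends $\sigma$. For $h\in X$, the element $c(h)=g^{-1}\tau(h)h$ is a $\theta$-symmetric unit of the centralizer $C$ of $B$ (see \S\ref{S:V}).

Write $B=\prod B_i$, where the $B_i$ are the minimal $\sigma$-stable ideals, and correspondingly $C=\prod C_i$. Let $Z_i$ be the common center of $B_i$ and $C_i$, let $b_i$ and $m_i$ be their respective degrees over $Z_i$, and let $F_i$ be the field $Z_i^\sigma$. For a $\theta$-symmetric unit $c=(c_i)$ of $C$, put $\delta_i(c)=\Nrd_{C_i}(c_i)\in F_i^\times$.

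We single out two sets of indices, both empty by definition when $\tau$ is symplectic. The set $I$ consists of the $i$ such that either
\begin{itemize}
\item $Z_i\neq F_i$ and $b_i$ is odd, in which case we set $\Delta_i=Z_i$; or
\item $\sigma|B_i$ is orthogonal and $b_i$ is even, in which case we set $\Delta_i=F_i[t]/(t^2-\mathrm{disc}(\sigma|B_i))$.
\end{itemize}
For $i\in I$ we define the Brauer class
$$
r_i(c)=\Cor_{F_i/K}(\Delta_i/F_i,\ \delta_i(c)).
$$
The set $J$ consists of the $j$ such that $\sigma|B_j$ is orthogonal and $b_j$ is odd. This includes the fields with trivial involution.

Suppose that $\tau$ is orthogonal. Put $F=\prod_{j\in J}F_j$, $\delta=(\delta_j)_{j\in J}$, $\nu=\Nrd_A(g)$, and
$$
\rho(c)=\prod_iN_{F_i/K}(\delta_i(c))^{\lfloor b_i[Z_i:F_i]/2\rfloor}.
$$
Then $\pi(h)=\big(\delta(c(h)),\ \Nrd_A(h)/\rho(c(h))\big)$ is a point of the $K$-variety
$$
P=\{(a,z)\in \mathrm R_{F/K}(\mathbb G_m)\times\mathbb G_m\mid z^2=\nu N_{F/K}(a)\}.
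$$
We abbreviate $r_i(c(h))$ to $r_i(h)$.

\medskip
\noindent{\bf Theorem B.} {\it Let $B$ be a separable $L$-subalgebra of $A$ with an involution $\sigma$ such that $\sigma|L=\tau|L$. Then $X(K)\neq\emptyset$ if and only if there is a family $(h_v)\in\prod_vX(K_v)$ with the following properties.
\begin{enumerate}
\item[(R1)] For each $i\in I$, the local invariants of the classes $r_i(h_v)\in\Br(K_v)$ vanish for almost all $v$ and have sum zero.
\item[(R2)] If $\tau$ is orthogonal, $(\pi(h_v))$ lies in the closure of $P(K)$ in $\prod_vP(K_v)$.
\end{enumerate}
Moreover, every such family lies in the closure of $X(K)$.}
\medskip

If $J=\emptyset$, then $P$ has two geometric points, and (R2) says that all the $\pi(h_v)$ equal one and the same square root of $\nu$ in $K$. For maximal tori this plays the role of the orientation in \cite{Lee,BLP}, and (R1) is the reciprocity condition behind \cite{BLP}. If $J\neq\emptyset$, then (R2) amounts to the existence of a point of $P(K)$ in prescribed square classes at the places of $\Sigma(F)$ (Proposition \ref{P:R2}).

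The main difficulty comes from the indices in $J$. The stabilizers are then disconnected, and the Clifford invariant depends on $c$ quadratically rather than additively. For a maximal subfield with trivial involution and $n\geqslant3$, the stabilizer in the spinor group is a noncommutative finite $2$-group. Thus Borovoi's theorem \cite{Bo} on connected or commutative stabilizers does not apply. Over number fields, Demeio \cite{De} has recently shown that the Brauer--Manin obstruction is the only one when the stabilizers are finite and solvable. We do not use this result. Our argument identifies the obstruction and also works over function fields.

The simplest case with $J\ne\emptyset$ is a classical question on quadratic forms.

\medskip
\noindent{\bf Theorem C.} {\it Let $E$ be an \'etale algebra of degree $d$ over a global field $K$ of characteristic $\neq2$, and let $D$ be the determinant of its trace form. A nondegenerate quadratic form $q$ of rank $dm$ over $K$ is isometric to $\Tr_{E/K}(\varphi)$ for some form $\varphi$ of rank $m$ over $E$ if and only if the following two conditions hold.
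\begin{enumerate}
\item[(a)] For every $v$ we have $q_v\simeq\Tr_{E_v/K_v}(\varphi_v)$ for some $\varphi_v$ of rank $m$ over $E_v$.
\item[(b)] There is $a\in E^\times$ with $N_{E/K}(a)\in D^m\det(q)K^{\times2}$ such that, for every $v\in\Sigma(E)$, the form $\varphi_v$ can be chosen to have determinant $a$.
\end{enumerate}
If $\Sha(E)=0$, then {\rm(a)} implies {\rm(b)}.}
\medskip

The image of the transfer on Witt groups, and its relation to the Hasse norm theorem modulo squares, were studied by Leep and Wadsworth \cite{LW}. For earlier work on forms of given rank, see Kr\"uskemper \cite{Kr}. Building on his methods, Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS} characterize the transfers from totally real fields to $\Q$ for $m\geqslant3$, and note that the cases $m=1,2$ are not completely known. Example \ref{Ex} shows that for $m=1$ the condition at the places of $\Sigma(E)$ cannot be omitted.

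Sections \ref{S:V}--\ref{S:F} prepare the proof of Theorem B, which is given in \S\ref{S:B}. Theorems A and C are proved in \S\S\ref{S:A} and \ref{S:T}. In the Appendix we reduce the problem for an arbitrary subalgebra $B$, not necessarily semisimple, to Theorem B when $\mathrm{char}\,K\neq2$. As in \cite{PR}, involutions of the first kind in characteristic $2$ are not treated.

\medskip
{\bf Notation.} We write $k_s$ for a separable closure of a field $k$, and we write Brauer groups additively. For a quadratic \'etale algebra $\Delta/k$, the class of the cyclic algebra defined by $a\in k^\times$ is $(\Delta/k,a)$. The \emph{support} of $\beta\in\Br(K)$ is the set of $v$ with $\beta_v\neq0$. If $2\beta=0$, it has even cardinality. A place is \emph{odd} if it is nonarchimedean and has odd residue characteristic. For basic facts on involutions we refer to \cite{KMRT}.

\section{The variety of embeddings}\label{S:V}

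We begin by translating the problem into one about symmetric elements of $C$, as is done for maximal commutative subalgebras in \cite[\S3]{PR}. A unit $h$ lies in $X$ if and only if $\tau(h)h$ lies in the $K$-vector space
$$
W=\{w\in A\mid\tau(w)=w,\ \ \tau(x)w=w\sigma(x)\ \text{ for all }x\in B\}.
$$
If $X(K_v)\neq\emptyset$, then $W_v$ contains a unit, and so does $W$ because $K$ is infinite. Fix such a unit $g$. The involution $\theta(x)=g^{-1}\tau(x)g$ has the same type as $\tau$, extends $\sigma$, and preserves $C$. We have $W=gC^+$, where $C^+$ denotes the space of $\theta$-symmetric elements of $C$. Thus $X=\{h\mid c(h)\in C^+\}$.

The centralizer of $\prod Z_i$ in $A$ is $\prod B_i\otimes_{Z_i}C_i$. Consequently
\begin{equation}\label{E:Nrd}
\Nrd_A(x)=\prod_iN_{Z_i/L}(\Nrd_{C_i}(x_i))^{b_i}\qquad(x\in C).
\end{equation}
If $\tau$ is unitary, then $Z_i=F_i\otimes_KL$. If $\tau$ is orthogonal, then $\theta|C_i$ has the same type as $\sigma|B_i$ by \cite[(2.23), (4.12)]{KMRT}. In this case \eqref{E:Nrd} gives $\Nrd_A(c)=N_{F/K}(\delta(c))\rho(c)^2$ for $c\in C^+$, so $\pi$ does map $X$ to $P$.

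For a unit $c\in C^+$ we set $\theta_c(x)=c^{-1}\theta(x)c$. An element $t\in C$ is $\theta_c$-symmetric exactly when $ct\in C^+$. We call $c$ and $\theta(x)cx$, with $x\in C^\times$, \emph{congruent}. The classes $r_i(c)$ depend only on the congruence class of $c$.

If $\tau$ is not orthogonal, let $Y$ be the variety of units of $C^+$, with $C^\times$ acting by congruence. If $\tau$ is orthogonal, let $Y$ be the variety of pairs $(c,z)$, where $c$ is a unit of $C^+$ and $(\delta(c),z)\in P$, with the action
\begin{equation}\label{E:act}
(c,z)\cdot x=\Big(\theta(x)cx,\ z\prod_{j\in J}N_{F_j/K}(\Nrd_{C_j}(x_j))\Big).
\end{equation}
The map $X\to Y$ given by $c(h)$, together with $z=\Nrd_A(h)/\rho(c(h))$ in the orthogonal case, is equivariant for $h\mapsto hx$. Its fibers are torsors under the identity component $G$ of $\mathrm U(A,\tau)$.

For a field $k\supset K$, define $e\colon H^1(k,G)\to\Br(k)$ as follows. If $\tau$ is symplectic, $e=0$. If $\tau$ is unitary, $e$ is induced by the reduced norm $G\to\mathrm R^{(1)}_{L/K}(\mathbb G_m)$; it sends the torsor $\tau(h)h=s$ to $(L\otimes_Kk/k,\Nrd_A(s))$. If $\tau$ is orthogonal, $e$ is the coboundary map of the covering $\mathrm{Spin}(A,\tau)\to G$. In all cases $2e=0$. The next lemma is well known.

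\begin{lemma}\label{L:G}
{\rm(1)} If $v$ is nonarchimedean, a class $\zeta\in H^1(K_v,G)$ with $e(\zeta)=0$ is trivial.

{\rm(2)} A class in $H^1(K,G)$ that is trivial over all $K_v$ is trivial.

{\rm(3)} $G$ has weak approximation.
\end{lemma}

\begin{proof}
For a semisimple simply connected group $H$, the set $H^1(K_v,H)$ is trivial for nonarchimedean $v$, and $H^1(K,H)$ injects into the product of the $H^1(K_v,H)$ over the real places (\cite[Theorems 6.4, 6.6]{PlR}, \cite{BT}, \cite{Ha}). This settles (1) and (2) for symplectic $\tau$.

Otherwise, a class with $e(\zeta)=0$ comes from $H=\mathrm{SU}(A,\tau)$ or $H=\mathrm{Spin}(A,\tau)$, whence (1). A locally trivial global class has $e(\zeta)=0$, so it comes from some $\tilde\zeta\in H^1(K,H)$. We may modify $\tilde\zeta$ by an element of $\mathrm R^{(1)}_{L/K}(\mathbb G_m)(K)$, respectively of $H^1(K,\mu_2)$. By weak approximation this makes $\tilde\zeta$ trivial at the real places, whence (2). For $n=2$ and $\tau$ orthogonal, the spinor group is not semisimple. But then $G$ is the norm one torus of a quadratic algebra and $e$ is injective, so (1) and (2) hold as well.

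Finally, $G$ is a rational variety by the Cayley parametrization. In the unitary case one can use $s\mapsto(s+\lambda)(s+\tau(\lambda))^{-1}$ on symmetric elements, with $\lambda\in L\setminus K$, in any characteristic.
\end{proof}

For $\eta\in Y(k)$, let $e(\eta)$ be the value of $e$ on the fiber over $\eta$. It vanishes if $\eta$ lifts to $X(k)$. The converse holds when $k$ is a nonarchimedean completion.

\begin{prop}\label{P:red}
{\rm(1)} The orbits of $C_v^\times$ on $Y(K_v)$ are open.

{\rm(2)} Let $S$ be a finite set of places containing the archimedean ones, and let $h_v\in X(K_v)$ for $v\in S$. Suppose that $\eta\in Y(K)$ satisfies $e(\eta)=0$ and lies in the orbit of the image of $h_v$ for every $v\in S$. Then $(h_v)_{v\in S}$ lies in the closure of $X(K)$.
\end{prop}

\begin{proof}
(1) Choose $\lambda\in L$ with $\lambda+\tau(\lambda)=1$. The differential of $x\mapsto\theta(x)cx$ at $1$ sends $\lambda c^{-1}t$ to $t$ for every $t\in C_v^+$. Since $Y$ is \'etale over $C^+$, the orbit maps are submersions.

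(2) The fiber over $\eta$ has points over all completions, so it has a $K$-point $h$. For $v\in S$ we have $h_v\in G(K_v)hC_v^\times$. It remains to apply weak approximation in $G$ and in $C^\times$.
\end{proof}

\section{On symmetric elements with prescribed invariants}\label{S:S}

In this section we work with one factor $C_i$ at a time, for $i\in I\cup J$. Thus $\theta|C_i$ is unitary or orthogonal. We say that $C_i$ \emph{splits at} $v$ if $C_{i,v}\simeq M_{m_i}(Z_{i,v})$. We fix a finite set $S$ that contains the archimedean places and those at which $C_i$ does not split.

\begin{lemma}\label{L:diag}
Let $c$ be a unit of $C_i^+$, and let $V$ be a finite set of places disjoint from $S$. There is an \'etale $F_i$-subalgebra $\Phi\subset C_i$ of degree $m_i$, consisting of $\theta_c$-symmetric elements, such that $\Nrd_{C_i}|\Phi=N_{\Phi/F_i}$ and $\Phi_v\simeq F_{i,v}^{m_i}$ for $v\in V$. For $v\in V$, every unit of $C^+_{i,v}$ is congruent to an element of $c\Phi_v^\times$.
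\end{lemma}

\begin{proof}
For $v\in V$, the involution $\theta_c$ on $C_{i,v}$ is adjoint to a diagonal quadratic or hermitian form. Choose a diagonal matrix $t_v$ with entries in $F_{i,v}$ and with separable characteristic polynomial. Approximate the $t_v$ by a $\theta_c$-symmetric $t\in C_i$ with separable reduced characteristic polynomial. This polynomial has coefficients in $F_i$, and it splits over $F_{i,v}$ if the approximation is close. So $\Phi=F_i[t]$ has the first properties.

The $m_i$ idempotents of $\Phi_v\simeq F_{i,v}^{m_i}$ are symmetric. Hence $\Phi_v$ is the algebra of diagonal matrices over $F_{i,v}$ in some orthogonal basis. The last assertion now says that every quadratic or hermitian form can be diagonalized.
\end{proof}

\begin{prop}\label{P:I}
Let $i\in I$ and $\beta\in\Br(K)$. Suppose that for every $v$ we are given a unit $c_v\in C^+_{i,v}$ with $r_i(c_v)=\beta_v$. Then there is a unit $c\in C_i^+$ with $r_i(c)=\beta$ that is congruent to $c_v$ for all $v\in S$.
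\end{prop}

\begin{proof}
By weak approximation, choose a unit $c_0\in C_i^+$ congruent to $c_v$ for $v\in S$. The class $\beta-r_i(c_0)$ is killed by $2$, and its support $V$ is disjoint from $S$. Above each $v\in V$ there is a place $w$ of $F_i$ that does not split in $\Delta_i$, since otherwise $r_i$ would vanish identically over $K_v$.

Apply Lemma \ref{L:diag} to $c_0$ and $V$, and let $\Phi_1$ be one of the field factors of $\Phi$. For each $v\in V$ choose one place of $\Phi_1$ above $w$. The completion there is $F_{i,w}$. As $|V|$ is even, there is a class in $\Br(\Phi_1)$ with invariant $1/2$ at the chosen places and $0$ elsewhere. It is split by $\Delta=\Delta_i\otimes_{F_i}\Phi_1$, so it equals $(\Delta/\Phi_1,a)$ for some $a\in\Phi_1^\times$.

The element $a$ is a local norm from $\Delta$ above $S$. Multiplying it by a global norm, we may assume that it is close to $1$ there. Then $c=c_0\cdot(a,1,\dots,1)$ is congruent to $c_0$ at the places of $S$. By the projection formula,
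$$
r_i(c)=r_i(c_0)+\Cor_{\Phi_1/K}(\Delta/\Phi_1,a).
$$
This equals $\beta$, because corestriction of local fields preserves invariants.
\end{proof}

\begin{prop}\label{P:J}
Let $i\in J$ and $a\in F_i^\times$. For $v\in S$, let $c_v\in C^+_{i,v}$ satisfy $\delta_i(c_v)=a$. Then there is $c\in C_i^+$ with $\delta_i(c)=a$ that is arbitrarily close to $c_v$ for $v\in S$.
\end{prop}

\begin{proof}
We have $C_i=M_l(H)$, where $H$ is $F_i$ or a quaternion division algebra over $F_i$. Set $\epsilon=1$ or $-1$ accordingly, and let $*$ denote the conjugate transpose. There is a unit $u$ such that $C_i^+=\{us\mid s^*=\epsilon s\}$. Write
$$
s=\begin{pmatrix}s'&x\\ \epsilon x^*&s''\end{pmatrix},\qquad t=s''-\epsilon x^*s'^{-1}x,
$$
where $s'$ has size $l-1$. On the open set where $s'$ is invertible, $(s',x,t)$ are independent coordinates subject to $s'^*=\epsilon s'$ and $t^*=\epsilon t$. There $\Nrd(s)=\Nrd(s')\Nrd(t)$.

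The hypersurface $\delta_i=a$ is smooth and geometrically irreducible, being homogeneous under $\mathrm{SL}_1(C_i)$. So we may assume that the $c_v$ lie in this open set. Approximate their coordinates $s'$ and $x$ by global ones. It remains to solve
$$
\Nrd(t)=a\,\Nrd(u)^{-1}\Nrd(s')^{-1}
$$
with $t$ close to the given local coordinates. This is trivial if $H=F_i$. Otherwise the equation defines a smooth affine quadric in the space of pure quaternions. Above $S$ it has points close to the given ones, obtained by rescaling. At the other places it has points because $H$ splits there. The Hasse principle and weak approximation for quadrics complete the proof.
\end{proof}

\section{Variation of the invariant $e$}\label{S:C}

In this section we compute the effect on $e$ of changing the components outside $J$. For maximal tori, this is essentially the formula of Brusamarello, Chuard-Koulmann and Morales \cite{BCM}, which is used in \cite{PR} and \cite{BLP}.

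\begin{prop}\label{P:var}
Let $\eta,\eta'\in Y(K_v)$ have underlying units $c,c'$. If $\tau$ is orthogonal, assume that they have the same coordinate $z$ and that $c_j=c'_j$ for $j\in J$. Then
$$
e(\eta')-e(\eta)=\sum_{i\in I}\big(r_i(c')-r_i(c)\big).
$$
\end{prop}

We first record a twisting formula for orthogonal $\tau$. Let $\eta=(c,z)$ and $\eta'=(ct,z')$ be points of $Y(k)$. Let $x\in(A\otimes_K k_s)^\times$ satisfy
\begin{equation}\label{E:x}
\theta_c(x)x=t,\qquad\Nrd_A(x)=\rho(t)z'/z,
\end{equation}
where $\rho(t)=\rho(ct)/\rho(c)$. If $h\in X(k_s)$ lies over $\eta$, then $hx$ lies over $\eta'$. Since coboundary maps of central extensions are compatible with twisting \cite[Ch.~I, \S5.7]{Se}, we obtain
\begin{equation}\label{E:tw}
e(\eta')=e(\eta)+\partial\big[\gamma\mapsto x\gamma(x)^{-1}\big].
\end{equation}
Here $\partial\colon H^1(k,\mathrm{SO}(A,\theta_c))\to\Br(k)$ is the coboundary map of the spinor covering.

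\begin{proof}[Proof of Proposition \ref{P:var}]
The symplectic case is trivial. The unitary case follows from \eqref{E:Nrd} and the projection formula. So let $\tau$ be orthogonal, and extend all scalars to $k=K_v$.

We may change one component at a time, so that $t=c^{-1}c'$ is $1$ outside a single factor $C_i$ with $i\notin J$. Both sides of the formula are locally constant in $c'_i$, so we may take $t_i$ in general position. Then $\Phi=F_i[t_i]$ is \'etale over $F_i$, of degree $m_i$ in the unitary and orthogonal cases and $m_i/2$ in the symplectic case.

Let $\varepsilon$ be the identity element of $C_i$, and let $A'$ be the centralizer of $\Phi$ in $\varepsilon A\varepsilon$. It is an Azumaya $\Phi$-algebra of even degree $2l$, on which $\theta_c$ is orthogonal. Its discriminant $d'$ is the square class of $(-1)^l\Nrd_{A'}(u)$ for any skew unit $u$ \cite[\S7A]{KMRT}. There are three possibilities.
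\begin{itemize}
\item If $Z_i=F_i[\sqrt{d_i}]$ is quadratic over $F_i$, then $l=b_i$. Taking $u=\sqrt{d_i}$, we get $d'=d_i^{\,b_i}$.
\item If $\sigma|B_i$ is orthogonal, then $A'=B_i\otimes_{F_i}\Phi$, $l=b_i/2$, and $d'=\mathrm{disc}(\sigma|B_i)$.
\item If $\sigma|B_i$ is symplectic, then $A'=B_i\otimes_{F_i}H$ with $H$ a quaternion $\Phi$-algebra, and $l=b_i$ is even. Taking $u$ in $H$, we get $d'=1$.
\end{itemize}
In each case $\rho(t)=N_{\Phi/k}(t_i)^l$. By the projection formula, $\Cor_{\Phi/k}(d',t_i)$ equals $r_i(c')-r_i(c)$ if $i\in I$, and $0$ otherwise.

Now choose a skew unit $u\in A'$ with separable reduced characteristic polynomial, and put $\Psi=\Phi[u^2]$. Then $\Psi[u]$ is a maximal \'etale subalgebra of $\varepsilon A\varepsilon$, and
$$
T=\mathrm R_{\Psi/k}\big(\mathrm R^{(1)}_{\Psi[u]/\Psi}(\mathbb G_m)\big)
$$
is a torus in $\mathrm{SO}(A,\theta_c)$. Take $x\in\Psi[u]\otimes_k k_s$ with $\theta_c(x)x=t_i$, and extend it by $1-\varepsilon$. Then $\Nrd_A(x)=N_{\Psi/k}(t_i)=\rho(t)$, so \eqref{E:x} holds. The cocycle in \eqref{E:tw} represents the class of $t_i$ in $H^1(k,T)=\Psi^\times/N(\Psi[u]^\times)$.

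The inverse image of $T$ in the spinor group is commutative. Sending an element of $T$ to the square of either of its lifts therefore defines a homomorphism from $T$ to the spinor group, which covers the squaring map of $T$. An element that is $-1$ on a nondegenerate plane and $1$ on its orthogonal complement has lifts of square $-1$. So on the $2$-torsion subgroup $\mathrm R_{\Psi/k}(\mu_2)$, this homomorphism is the norm map to $\mu_2$. The coboundary map of the squaring isogeny of $\mathrm R^{(1)}_{\Psi[u]/\Psi}(\mathbb G_m)$ sends $t_i$ to $(u^2,t_i)$. Hence
$$
e(\eta')-e(\eta)=\Cor_{\Psi/k}(u^2,t_i)=\Cor_{\Phi/k}(N_{\Psi/\Phi}(u^2),t_i).
$$
As $N_{\Psi/\Phi}(u^2)=(-1)^l\Nrd_{A'}(u)$ represents $d'$, the proposition follows.
\end{proof}

\section{A local-global principle for a finite $2$-group}\label{S:F}

The result of this section will control the components in $J$. Assume that $\mathrm{char}\,K\neq2$. Let $\Omega$ be a finite set with a continuous action of $\mathrm{Gal}(K_s/K)$. Let $M\subset\F_2[\Omega]$ be the module of subsets of even cardinality. Consider a central extension of finite \'etale $K$-groups
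$$
1\to\mu_2\to\widetilde M\to M\to1
$$
in which lifts of $U,U'\in M$ have commutator $(-1)^{|U\cap U'|}$. The coboundary map $\partial\colon H^1(k,M)\to\Br(k)$ is quadratic: by \cite{Za} (see also \cite{PoR}),
\begin{equation}\label{E:pol}
\partial(\xi+\xi')=\partial\xi+\partial\xi'+\xi\cup\xi',
\end{equation}
where the cup product is taken with respect to the commutator pairing.

\begin{thm}\label{T:M}
Let $\beta\in\Br(K)$ have support $V$. Assume that every $v\in V$ is odd and unramified in $\Omega$, and that $\beta_v\in\partial H^1(K_v,M)$. Then for every finite set $S$ of places disjoint from $V$, there is $\xi\in H^1(K,M)$ such that $\partial\xi=\beta$ and $\xi_v=0$ for $v\in S$.
\end{thm}

The proof uses auxiliary primes, in the spirit of the Scholz--Reichardt construction of nilpotent extensions. Fix an extension of every place to $K_s$. Let $N$ be a finite module killed by $2$ and unramified at an odd place $v$, with Frobenius element $\phi$. There is a functorial exact sequence
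\begin{equation}\label{E:res}
0\to N/(\phi-1)N\to H^1(K_v,N)\to N^\phi\to0.
\end{equation}
The subgroup consists of the unramified classes. The map to $N^\phi$, called the \emph{residue}, is evaluation at a generator of tame inertia. If $\xi\in H^1(K_v,M)$ has residue $U$, and $\xi'$ is the unramified class defined by $U'\in M$, then
\begin{equation}\label{E:cup}
\inv_v(\xi\cup\xi')=\tfrac12|U\cap U'|\in\Q/\mathbb Z.
\end{equation}
This is the usual formula for the tame symbol.

Let $\Pi$ be the set of two-element subsets of $\Omega$, which we call \emph{pairs}. A Galois orbit $O\subset\Pi$ corresponds to a separable extension $K_O/K$. The natural map $\F_2[O]\to M$ induces
$$
\lambda_O\colon K_O^\times/K_O^{\times2}=H^1(K,\F_2[O])\longrightarrow H^1(K,M),
$$
and there are similar maps over the completions.

\begin{lemma}\label{L:pairs}
If $v$ is odd and unramified in $\Omega$, then $H^1(K_v,\F_2[\Pi])\to H^1(K_v,M)$ is surjective.
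\end{lemma}

\begin{proof}
The pairs generate $M$. By \eqref{E:res}, it is therefore enough to show that $\F_2[\Pi]^\phi\to M^\phi$ is onto. The group $M^\phi$ is generated by the $\phi$-cycles of even length and the unions of two cycles of odd length. A cycle of length $2l$ through $\omega$ is the sum of the $l$ pairs in the $\phi$-orbit of $\{\omega,\phi^l\omega\}$. The union of two odd cycles through $\omega$ and $\omega'$ is the sum of the pairs in the $\phi$-orbit of $\{\omega,\omega'\}$, because each of its points is covered an odd number of times.
\end{proof}

\begin{lemma}\label{L:Dir}
Let $S'$ be a nonempty finite set of places such that all other places are odd and unramified in $\Omega$. Let $O\subset\Pi$ be an orbit. Given classes in $H^1(K_v,\F_2[O])$ for $v\in S'$, there are $x\in K_O^\times$ inducing these classes and a place $p\notin S'$ such that $\lambda_O(x)$ is unramified outside $S'\cup\{p\}$ and its residue at $p$ is a pair in $O$.
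\end{lemma}

\begin{proof}
The quotient of the id\`ele class group of $K_O$ by the squares and by the local units at the places not above $S'$ is finite. By class field theory, it is the Galois group of an abelian extension. The given classes define an element of this group. By Chebotarev's theorem, this element is also the class of a uniformizer at some place $w$ not above $S'$. We can take $w$ of degree one over $K$, since such places have Dirichlet density one.

Thus there is $x\in K_O^\times$ with the given square classes above $S'$, with odd valuation at $w$, and with even valuation at all other places not above $S'$. Let $p$ be the place below $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:M}]
We may assume that $|\Omega|\geqslant2$, since otherwise $M=0$ and $\beta=0$. Note that $2\beta=0$. Enlarge $S$, keeping it disjoint from $V$, so that $S_0=S\cup V$ is nonempty and all other places are odd and unramified in $\Omega$ and $\widetilde M$. At those places $\partial$ vanishes on unramified classes, because $H^2(\widehat{\mathbb Z},\mu_2)=0$.

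Call $\xi\in H^1(K,M)$ \emph{admissible} if $\xi_v=0$ for $v\in S$, if $\partial\xi_v=\beta_v$ for $v\in V$, and if the residue of $\xi$ at each place outside $S_0$ is zero or a pair. For such $\xi$, let $R(\xi)$ be the support of $\partial\xi-\beta$. This set has even cardinality, and consists of places outside $S_0$ at which $\xi$ ramifies. We must find an admissible $\xi$ with $R(\xi)=\emptyset$.

For $v\in V$, choose a class with coboundary $\beta_v$, and lift it to $\bigoplus_OH^1(K_v,\F_2[O])$ by Lemma \ref{L:pairs}. Apply Lemma \ref{L:Dir} to the orbits $O$ in turn. At each step prescribe the chosen components on $V$, and the trivial class on $S$ and at the places $p$ obtained earlier. The sum of the resulting classes is admissible, and it ramifies outside $S_0$ at one place for each orbit. If $|\Omega|=2$, there is just one orbit. Then $|R(\xi)|\leqslant1$, and we are done by parity.

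Let $|\Omega|\geqslant3$. Call two pairs \emph{adjacent} if they have exactly one common element. We describe an operation on an admissible class $\xi$. Suppose that $R'\subset R(\xi)$, and that an orbit $O$ contains, for each $p\in R'$, a pair $U_p$ adjacent to the residue of $\xi$ at $p$. Let $S'$ be the union of $S_0$ and the set of places where $\xi$ ramifies. In Lemma \ref{L:Dir}, prescribe the unramified class defined by $U_p$ at each $p\in R'$, and the trivial class on $S'\setminus R'$. We obtain an element $x$ and a new place $p_0$.

The class $\xi'=\xi+\lambda_O(x)$ is admissible. By \eqref{E:pol} and \eqref{E:cup}, its coboundary differs from that of $\xi$ at every place of $R'$, and nowhere else except possibly at $p_0$. By parity,
$$
R(\xi')=\begin{cases}R(\xi)\setminus R'&\text{if }|R'|\text{ is even},\\ (R(\xi)\setminus R')\cup\{p_0\}&\text{if }|R'|\text{ is odd}.\end{cases}
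$$

Suppose now that $p,p'$ are distinct places in $R(\xi)$. The operation with $R'=\{p\}$ replaces $p$ by a new place. The residue there can be put in any prescribed orbit containing a pair adjacent to the old residue. Adjacency is Galois invariant, and any two pairs are joined by a chain of adjacent pairs. So after finitely many such steps, which do not change $|R(\xi)|$, we may assume that the residues at $p$ and $p'$ lie in the same orbit.

Let $O$ be the orbit of a pair adjacent to the residue at $p$. Then $O$ also contains a pair adjacent to the residue at $p'$. The operation with $R'=\{p,p'\}$ decreases $|R(\xi)|$ by two, and the theorem follows by induction.
\end{proof}

\section{The embedding criterion}\label{S:B}

We first connect Theorem \ref{T:M} with the variety $Y$. Let $\tau$ be orthogonal, $J\neq\emptyset$, and $(c,z)\in Y(k)$. Let $\Phi=\prod_{j\in J}\Phi_j$, where $\Phi_j$ is a maximal \'etale subalgebra of $C_j\otimes_Kk$ consisting of $\theta_c$-symmetric elements. We extend units of $\Phi$ by $1$ in the factors outside $J$. Let $M$ be the kernel of the norm map $\mathrm R_{\Phi/k}(\mu_2)\to\mu_2$, that is, the module of even subsets of $\Omega=\mathrm{Hom}_k(\Phi,k_s)$.

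The primitive idempotents of $\Phi\otimes_kk_s$ are symmetric, and their ranks in $A\otimes_Kk_s$ are the odd numbers $b_j$. Hence $M\subset\mathrm{SO}(A,\theta_c)$. Moreover, the relations in the Clifford algebra show that the inverse image $\widetilde M$ of $M$ in the spinor group has the commutator pairing considered in \S\ref{S:F}.

By Hilbert's Theorem 90, $H^1(k,M)$ is the group of $(t,y)\in\Phi^\times\times k^\times$ with $y^2=N_{\Phi/k}(t)$, modulo the elements $(x^2,N_{\Phi/k}(x))$. The class $[t,y]$ is represented by $\gamma\mapsto x\gamma(x)^{-1}$, where $x\in\Phi\otimes_kk_s$ has square $t$ and norm $y$. By \eqref{E:Nrd}, $\Nrd_A(x)=y\rho(t)$. So \eqref{E:tw} gives
\begin{equation}\label{E:key}
e(ct,zy)=e(c,z)+\partial[t,y].
\end{equation}

\begin{proof}[Proof of Theorem B]
A point of $X(K)$ gives a family satisfying (R1) and (R2). Conversely, let $(h_v)$ satisfy these conditions. Let $\eta_v\in Y(K_v)$ be the image of $h_v$, with underlying unit $c_v$. Let $S$ be any finite set of places containing the archimedean ones and those at which some $C_i$ does not split. If $\tau$ is orthogonal, we also require all places outside $S$ to be odd and unramified in $F$. We will construct a point $\eta$ as in Proposition \ref{P:red}(2).

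By (R1) and Proposition \ref{P:I}, for each $i\in I$ there is a unit $c_i\in C_i^+$, congruent to $c_{v,i}$ for $v\in S$, such that
\begin{equation}\label{E:r}
r_i(c_i)_v=r_i(c_v)\quad\text{for all }v.
\end{equation}
For $i\notin I\cup J$, use weak approximation to choose $c_i$ congruent to $c_{v,i}$ for $v\in S$.

Suppose first that $J=\emptyset$. If $\tau$ is orthogonal, (R2) says that all the $\eta_v$ have the same coordinate $z\in K$. Thus the $c_i$, together with $z$ in that case, define a point $\eta\in Y(K)$ that lies in the orbit of $\eta_v$ for $v\in S$. By \eqref{E:r} and Proposition \ref{P:var}, $e(\eta)_v=e(\eta_v)=0$ for all $v$, as required.

Now let $J\neq\emptyset$. The differential of $\delta_j$ at a unit $s$ is $t\mapsto\Nrd(s)\mathrm{Trd}(s^{-1}t)$, which is nonzero on symmetric elements. So $Y(K_v)\to P(K_v)$ is open, and the image of the orbit of $\eta_v$ is open. By (R2), there is $(a,z)\in P(K)$ lying in this image for every $v\in S$. Proposition \ref{P:J} then provides components $c_j$, $j\in J$, with $\delta(c)=a$, such that $(c,z)\in Y(K)$ lies in the orbit of $\eta_v$ for every $v\in S$. Here we use that, by \eqref{E:act}, the factors outside $J$ act trivially on $z$.

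The support $V$ of $\beta=e(c,z)$ is therefore disjoint from $S$. Apply Lemma \ref{L:diag} to $V$ and each $c_j$, $j\in J$, and form $\Phi$, $\Omega$ and $M$ as above. The places of $V$ are odd and unramified in $\Omega$.

Let $v\in V$. Replace the components of $\eta_v$ outside $J$ by those of $c$. By \eqref{E:r} and Proposition \ref{P:var}, the new point still has $e=0$. By Lemma \ref{L:diag}, its orbit contains a point $(ct_v,zy_v)$ with $t_v\in\Phi_v^\times$. Then \eqref{E:key} shows that $\beta_v=\partial[t_v,y_v]$.

Theorem \ref{T:M} now gives $[t,y]\in H^1(K,M)$, trivial on $S$, with $\partial[t,y]=\beta$. The point $\eta=(ct,zy)$ has $e(\eta)=0$. For $v\in S$ we have $(t,y)=(x^2,N(x))$ with $x\in\Phi_v^\times$. So $\eta=(c,z)\cdot x$ lies in the orbit of $\eta_v$, and Proposition \ref{P:red} completes the proof.
\end{proof}

\section{The obstruction groups and the case of a simple algebra}\label{S:A}

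We now make the two conditions of Theorem B more explicit, and deduce Theorem A.

\begin{prop}\label{P:R2}
Suppose that $J\neq\emptyset$. A family $(h_v)\in\prod_vX(K_v)$ satisfies {\rm(R2)} if and only if there is $(a,z)\in P(K)$ such that
$$
\pi(h_v)\in\{(ax^2,zN_{F_v/K_v}(x))\mid x\in F_v^\times\}\quad\text{for all }v\in\Sigma(F).
$$
If $\Sha(F)=0$, every family satisfies {\rm(R2)}. We have $\Sha(F)=0$ if some factor of $F$ has odd degree, if $\Gamma$ is cyclic, if $F$ is a multiquadratic field, or if $\Gamma$ is the full symmetric group of $\Omega_F$.
\end{prop}

\begin{proof}
Let $M_F$ be the module of even subsets of $\Omega_F$. Its dual is $M_F^*$. For $k\supset K$, the set $P(k)$ is nonempty exactly when the image of $\nu$ under $H^1(k,\mu_2)\to H^2(k,M_F)$ vanishes. In that case $H^1(k,M_F)$ acts simply transitively on the orbits of $(F\otimes_Kk)^\times$ in $P(k)$. These orbits are open for $k=K_v$, which proves the necessity of the condition.

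By Chebotarev's theorem, $\Sha(F)$ is the group of classes in $H^1(K,M_F^*)$ that vanish at almost all places, and these classes vanish at every place outside $\Sigma(F)$. We use two consequences of Poitou--Tate duality \cite[Theorem I.4.10]{Mi}. First, the group of locally trivial classes in $H^2(K,M_F)$ is dual to a subgroup of $\Sha(F)$. Second, for finite $S$, the image of $H^1(K,M_F)$ in $\prod_{v\in S}H^1(K_v,M_F)$ is the annihilator of the classes in $H^1(K,M_F^*)$ that vanish outside $S$.

Let $(a,z)$ be as in the statement. The differences between the orbits of $\pi(h_v)$ and of $(a,z)$ are trivial on $\Sigma(F)$. So on any finite $S$ they come from a global class, and weak approximation in $F^\times$ gives (R2). If $\Sha(F)=0$, the first consequence shows that $P(K)\ne\emptyset$, and the second that $P(K)$ is dense.

If some factor of $F$ has odd degree, then $M_F^*$ is a direct summand of $\F_2[\Omega_F]$. In this case $\Sha(F)=0$, because an element of $F^\times$ that is a square at almost all places is a square. The cyclic case is trivial. If $F$ is a multiquadratic field, then $H^1(\Gamma,M_F^*)=H^2(\Gamma,\F_2)$ is the space of quadratic forms on $\Gamma$, and restriction to $\langle\gamma\rangle$ is evaluation at $\gamma$.

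Finally, let $\Gamma$ be the symmetric group on $\omega_1,\dots,\omega_d$, and let a cocycle $\chi$ represent an element of $\Sha(F)$. Its value on the transposition $(\omega_l\ \omega_{l+1})$ is $x_l(\omega_l+\omega_{l+1})$ for some $x_l\in\F_2$. Choose $y_l\in\F_2$ with $y_l+y_{l+1}=x_l$. Then $\chi$ agrees with the coboundary of $\sum y_l\omega_l$ on generators of $\Gamma$, hence everywhere.
\end{proof}

Next we extend the obstruction group of \cite{BLP} to our setting. For nonarchimedean $v$, define $I_v\subset I\sqcup\{0\}$ as follows. An index $i\in I$ belongs to $I_v$ if some place of $F_i$ above $v$ does not split in $\Delta_i$. The symbol $0$ belongs to $I_v$ if $J\neq\emptyset$, $v\notin\Sigma(F)$, and $e$ is not constant on the set of points of $Y(K_v)$ with $c_i=1$ for all $i\notin J$. Let $\mathcal B$ be the group of functions $x\colon I\sqcup\{0\}\to\F_2$ that vanish at $0$ and are constant on every $I_v$.

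\begin{prop}\label{P:R1}
We have $X(K)\neq\emptyset$ if and only if there is a family $(h_v)$ satisfying {\rm(R2)}, with $r_i(h_v)=0$ for all $i\in I$ and almost all $v$, such that
$$
\sum_{i\in I}x(i)\sum_v\inv_v\,r_i(h_v)=0\quad\text{for all }x\in\mathcal B.
$$
\end{prop}

\begin{proof}
Necessity is clear. For the converse, we first check that $r_i$ takes both of its possible values over $K_v$ when $i\in I\cap I_v$. Let $w\mid v$ be a place that does not split in $\Delta_i$. If $\theta|C_i$ is unitary, then $C_i$ splits at $w$, and $\delta_i$ is surjective there. If it is orthogonal, the description of $C_i^+$ in the proof of Proposition \ref{P:J} applies. It shows that $\delta_i$ misses at most one square class of $F_{i,w}$, since the same is true of a ternary quadratic form. But the non-norms from $\Delta_i$ comprise at least two square classes.

By hypothesis, the vector $(\sum_v\inv_v\,r_i(h_v))_{i\in I}$, viewed in $\F_2^I$, is orthogonal to $\mathcal B$. So it is a sum of vectors $u_i+u_{i'}$, where $i\neq i'$ lie in a common $I_v$. Here the $u_i$ are the basis vectors and $u_0=0$.

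For each such summand, change the components $i$ and $i'$ of the image of $h_v$ in $Y(K_v)$ so that each change alters $e$. By the component $0$ we mean $((c_j)_{j\in J},z)$. By Proposition \ref{P:var}, the new point has $e=0$, so it lifts to $X(K_v)$. These changes preserve (R2), by Proposition \ref{P:R2} when $0$ is involved. The resulting family satisfies (R1).
\end{proof}

\begin{proof}[Proof of Theorem A]
The conjugacy classes of $L$-embeddings of $B$ into $A$ correspond to the isomorphism classes of $B\otimes_LA^{\mathrm{op}}$-modules of dimension $n^2$ over $L$. The algebra $B\otimes_LA^{\mathrm{op}}$ is central simple of degree $bn$ over $E$. If its index is $s$, such a module exists exactly when $bns$ divides $n^2/[E:L]$. The balanced local embeddings give this divisibility for every local index. Since $s$ is the least common multiple of the local indices, $B$ embeds into $A$.

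Identify $B$ with its image. The inclusion $B_v\subset A_v$ and the given local embedding define modules that are free of the same rank over $E_v$. So they are conjugate, and $X(K_v)\neq\emptyset$ for all $v$.

There is only one index $i$. In case (iv) it lies in $J$, so Theorem B and Proposition \ref{P:R2} apply. In the other cases $J=\emptyset$. If $\tau$ is orthogonal, $\nu$ is a square in every $K_v$, so $\nu=z^2$ for some $z\in K$. We claim that in cases (ii) and (iii), each $X(K_v)$ has a point with $\pi(h_v)=z$.

If $A_v$ is split, we can change the sign of $\pi(h_v)$ by multiplying $h_v$ on the left by a reflection. Suppose then that we are in case (iii) and $A_v$ is not split. Since $n=2[F_i:K]b_im_i$, the three numbers $[F_i:K]$, $b_i$ and $m_i$ are odd. Choose a place $w\mid v$ of $F_i$ of odd local degree. The class of $A$ has order two over $F_{i,w}$, while $A\otimes_KE$ is Brauer equivalent to the algebra $B\otimes_EC$ of odd degree. Hence $w$ does not split in $E=\Delta_i$.

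As $m_i$ is odd, $r_i$ takes both values on the scalars $F_{i,v}^\times$. By Proposition \ref{P:var}, $e$ takes both values on the points $(c,z)\in Y(K_v)$. If $v$ is nonarchimedean, a point with $e=0$ lifts to $X(K_v)$. If $v$ is real, then $H^1(K_v,G)$ has at most two elements, because skew-hermitian forms over the real quaternions are classified by their rank \cite[Ch.~10, Theorem 3.7]{Sch}. So $e$ is injective on $H^1(K_v,G)$, and again a point with $e=0$ lifts. This proves the claim.

Thus in cases (i)--(iii) there is a family satisfying (R2). Let $\eta_0\in Y(K)$ be the point with $c=1$, and with coordinate $z$ if $\tau$ is orthogonal. If $i\in I$, Proposition \ref{P:var} gives $r_i(h_v)=e(\eta_0)_v$ for all $v$. Hence (R1) holds too, and Theorem B applies.
\end{proof}

The last paragraph shows that for a simple algebra $B$, condition (R2) is always the only obstruction.

\section{Application to transfers of quadratic forms}\label{S:T}

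Keep the notation of Theorem C, and identify the space of $q$ with $E^m$. Let $A=\mathrm{End}_K(E^m)$, let $\tau$ be adjoint to $q$, and let $(B,\sigma)=(E,\id)$. Regarding $q$ as a bilinear form, define $g$ by $q(gx,y)=\Tr_{E/K}(\sum x_ly_l)$. Then $\nu\equiv D^m\det(q)$ modulo squares, and $C^+$ is the space of symmetric $m\times m$ matrices over $E$. The equation $\tau(h)h=gc$ says that $h$ is an isometry from the transfer of the form with matrix $c$ onto $q$. Here $I=\emptyset$ and $F=E$.

\begin{proof}[Proof of Theorem C]
The conditions are clearly necessary. Conversely, (a) gives points $h_v\in X(K_v)$, and (b) gives a point $(a,z)\in P(K)$. For $v\in\Sigma(E)$ we can arrange that $\pi(h_v)=(ax^2,\pm zN(x))$ with $x\in E_v^\times$. Multiplying $h_v$ by a reflection if necessary, we make the sign positive. Now apply Proposition \ref{P:R2} and Theorem B. These also give the last assertion.
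\end{proof}

At a real place, condition (a) only involves the signature. At the other places it can be tested as follows.

\begin{prop}\label{P:loc}
Let $v$ be nonarchimedean, let $a\in E_v^\times$ have norm in $\nu K_v^{\times2}$, and put $\Phi=E_v^m$. If some element of $\Phi^\times$ whose norm to $K_v$ is a square lies outside $K_v^\times\Phi^{\times2}$, then {\rm(a)} holds at $v$. Otherwise, {\rm(a)} holds at $v$ if and only if $q_v$ is similar to $\Tr_{E_v/K_v}\langle a,1,\dots,1\rangle$.
\end{prop}

\begin{proof}
We use \eqref{E:key} with $c=\mathrm{diag}(a,1,\dots,1)$ and with $\Phi$ the diagonal subalgebra. The cup product in \eqref{E:pol} is induced by the nondegenerate pairing $\Cor_{\Phi/K_v}(t,t')$ on $\Phi^\times/\Phi^{\times2}$. The subgroup $H$ of classes with square norm is the orthogonal complement of the image of $K_v^\times$.

In the first case $H\not\subset H^\perp$, so $\partial$ is not identically zero. Then $e$ takes the value $0$ on $Y(K_v)$, and $X(K_v)\neq\emptyset$. In the second case, every diagonal form whose transfer has determinant $\det(q)$ is isometric to a $K_v$-multiple of $\langle a,1,\dots,1\rangle$.
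\end{proof}

\begin{example}\label{Ex}
We construct a field $E$ of degree $8$ over $\Q$ and a form $q$ of rank $8$ such that (a) holds and $D\det(q)\in N_{E/\Q}(E^\times)\Q^{\times2}$, but $q$ is not of the form $\Tr_{E/\Q}\langle x\rangle$. In particular, the local-global principle fails for embedding $(E,\id)$ into $M_8(\Q)$ with the involution adjoint to $q$.

The vectors $(1,2,0)$ and $(4,-2,1)$ are orthogonal, so $\langle5,21,105\rangle\simeq\langle1,1,1\rangle$. By Witt's criterion \cite{Wi}, $\Q(\sqrt5,\sqrt{21})$ is contained in a Galois extension $E/\Q$ whose group is the quaternion group of order $8$. The biquadratic field has local degree $4$ exactly at $3$ and $7$. So the decomposition groups of $E$ at these two primes are the whole group, and all the others are cyclic. For $p\in\{3,7\}$, the extension $E_p/\Q_p$ is tame, with ramification index $4$ and residue degree $2$. Let $w_p$ be its normalized valuation.

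We first show that
\begin{equation}\label{E:par}
w_3(x)+w_7(x)\ \text{ is even whenever }\ N_{E/\Q}(x)=z^2\text{ with }z\in\Q^\times.
\end{equation}
Let $v\neq3,7$ be a place where $5$ is not a square. The completion of $E$ at $v$ is then a cyclic quartic field containing $\sqrt5$, and $z^2$ is a norm from it. So the norm residue symbol of $z$ has order at most two, and it fixes $\sqrt5$. Thus the Hilbert symbol $(5,z)_v$ is trivial for all $v\neq3,7$. Since $5$ is a nonresidue modulo $3$ and $7$, reciprocity shows that $\mathrm{ord}_3(z)+\mathrm{ord}_7(z)$ is even. As $\mathrm{ord}_p(z)=w_p(x)$ for $p=3,7$, we obtain \eqref{E:par}.

Next let $p\in\{3,7\}$. Write $E_p=k(\varpi^{1/4})$, where $k/\Q_p$ is unramified quadratic and $\varpi=p\epsilon$ for a unit $\epsilon$ of $k$. Every square class of $E_p$ contains $u$ or $u\varpi^{1/4}$, with $u$ a unit of $k$. In the basis of powers of $\varpi^{1/4}$, one sees that $\Tr_{E_p/k}\langle u\varpi^{1/4}\rangle$ is hyperbolic and that $\Tr_{E_p/k}\langle u\rangle\simeq\langle u,u\varpi,1,-1\rangle$.

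Hence $\Tr_{E_p/\Q_p}\langle x\rangle$ is hyperbolic whenever $w_p(x)$ is odd. On the other hand, the second residue form of $\Tr_{E_p/\Q_p}\langle u\rangle$ is the reduction of $\Tr_{k/\Q_p}\langle u\epsilon\rangle$. The determinant of this binary form changes when $u$ is multiplied by a nonsquare unit. So there is a unit $u_p$ for which $\Tr_{E_p/\Q_p}\langle u_p\rangle$ is not hyperbolic. All these forms of rank $8$ have determinant $1$: the field $E_p$ contains every quadratic extension of $\Q_p$, so all norms from it are squares.

Choose $x_0\in E^\times$ with $w_3(x_0)$ odd and $x_0\in u_7E_7^{\times2}$. Put $q_0=\Tr_{E/\Q}\langle x_0\rangle$, and let $\ell$ be a prime that splits completely in $E$. Let $q$ be the form with the same rank, determinant and signature as $q_0$ whose Hasse invariant differs from that of $q_0$ exactly at $3$ and $\ell$.

Then (a) holds. Indeed, $q_3\simeq\Tr\langle u_3\rangle$; at $\ell$ every form of rank $8$ is a transfer; and elsewhere $q\simeq q_0$. Also $D\det(q)\equiv N_{E/\Q}(x_0)$ modulo squares.

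Suppose that $q\simeq\Tr_{E/\Q}\langle x\rangle$. Since $q$ is not hyperbolic at $3$ or at $7$, both $w_3(x)$ and $w_7(x)$ are even. But then $x/x_0$ has square norm and violates \eqref{E:par}.
\end{example}

\section*{Appendix}

Here we assume that $\mathrm{char}\,K\neq2$, and we let $B$ be an arbitrary $L$-subalgebra of $A$ with an involution $\sigma$ extending $\tau|L$. The definitions of $X$, $g$, $\theta$ and $C$, and the first paragraph of \S\ref{S:V}, did not use separability. We assume that $g$ exists, since otherwise $X$ has no local points.

Choose a finite purely inseparable extension $K'/K$ such that $C\otimes_KK'$ is separable modulo its radical. If $K$ is a number field, then $K'=K$. By Taft's theorem \cite{Ta}, the radical has a $\theta$-stable complementary subalgebra $C'$. By Malcev's conjugacy theorem, $C'$ contains the central separable subalgebra $L\otimes_KK'$.

Let $B'$ be the centralizer of $C'$ in $A\otimes_KK'$. It is separable and $\theta$-stable, it contains $B$, and its centralizer is $C'$. Let $X'$ be the $K'$-variety attached to $(B',\theta|B')$. Theorem B applies to $X'$, so the following result solves the embedding problem for $B$.

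\medskip
\noindent{\bf Proposition A.1.} {\it For every field $k\supset K'$, we have $X(k)\neq\emptyset$ if and only if $X'(k)\neq\emptyset$. Moreover, $X(K)\neq\emptyset$ if and only if $X'(K')\neq\emptyset$.}

\begin{proof}
Two symmetric units $c,c'$ that agree modulo a nilpotent ideal are congruent. Indeed, $c^{-1}c'$ is unipotent and $\theta_c$-symmetric. The binomial series gives a $\theta_c$-symmetric square root $x$, and then $c'=\theta(x)cx$. Hence, for $k\supset K'$, every symmetric unit of $C\otimes_Kk$ is congruent to one of $C'\otimes_{K'}k$. This proves the first assertion.

It remains to descend from $K'$ to $K$ when $K$ is a function field. We claim that every symmetric unit $c'$ of $C\otimes_KK'$ is congruent to one of $C$. Grant this, and suppose that $X(K')\neq\emptyset$. Then $\tau(h)h=gc$ with $c\in C^+$ and $h\in A\otimes_KK'$. If $\tau$ is orthogonal, $\Nrd(h)$ lies in $K$, because its square does. So $h$ is a $K'$-point of a $G$-torsor over $K$ contained in $X$. As $[K':K]$ is odd, this torsor has $e=0$. There are no archimedean places, so it has a $K$-point by Lemma \ref{L:G}.

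To prove the claim, we may work modulo radicals, and so replace $C$ by a minimal $\theta$-stable factor of its semisimple quotient. Let $k$ be the fixed field of $\theta$ in the center $Z$ of this factor. Then $c'$ lies in $C\otimes_kk'$, where $k'=kK'$ is purely inseparable over $k$. Note that $k'^\times=k^\times k'^{\times2}$.

If $\theta$ is symplectic, or if $Z=k\times k$, then $c'$ is congruent to $1$.

Suppose that $Z/k$ is a quadratic field extension. By Lemma \ref{L:G}, the congruence class of $c'$ is determined by $\Nrd(c')$ modulo norms from $Z\otimes_kk'$. Choose $a\in k^\times$ in the square class of $\Nrd(c')$. At the places that do not split in $Z$, the reduced norm is surjective on symmetric units. So Proposition \ref{P:I}, applied to the subalgebra $Z$ of $C$, gives a symmetric unit $c\in C$ with $(Z/k,\Nrd(c))=(Z/k,a)$. It is congruent to $c'$.

Finally, let $\theta$ be orthogonal. If $C$ is split, diagonalize the quadratic form corresponding to $c'$ and multiply its entries by squares. Otherwise, diagonalizing the corresponding skew-hermitian form, we are reduced to a single invertible pure quaternion $t'$ over $k'$. By Springer's theorem on extensions of odd degree, there are a pure quaternion $t$ over $k$ and $\lambda\in k'^\times$ with $\Nrd(t')=\Nrd(\lambda t)$. Then $t'=\lambda xtx^{-1}=\lambda\Nrd(x)^{-1}xt\bar x$ for some $x$. Hence $t'$ is congruent to a multiple of $t$ by an element of $k^\times$.
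\end{proof}

\end{document}
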